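\documentclass{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\title{How far beyond Cheeger's constant?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brasco proved that, for $1<q<N/(N-1)$, the generalized Cheeger constant $h_q$ of an open set of $\R^N$ is comparable with a power of its Cheeger constant, and asked for the best constant in the upper bound. We compute it in closed form, for every $N$ and $q$. It is at most {\it twice} the best constant in the lower bound. It is attained, but never by a set of finite volume. We also find both sharp constants in the analogous two-sided estimate for the Poincar\'e-Sobolev constants $\lambda_{p,q}$, when $1<p\le 2$. The lower bound persists for every $p>2$, whereas the upper bound fails for $2<p\le N$. Finally, we solve the problem for $h_q$ among convex planar sets.
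\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Generalized Cheeger's constants}

Let $N\ge 2$ and $1\le q<N/(N-1)$. To a non-empty open set $\Omega\subseteq\R^N$ one associates the quantity
\[
h_q(\Omega)=\inf\left\{\frac{P(E)}{|E|^\frac{1}{q}}\, :\, E\Subset\Omega \mbox{ open set with smooth boundary}\right\},
\]
where $|E|$ is the volume and $P(E)=\mathcal{H}^{N-1}(\partial E)$. The choice $q=1$ gives the classical Cheeger constant. For $q>1$, we refer to the papers by Pratelli and Saracco \cite{PS} and by Brasco \cite{Bra}.

All these constants carry the same information, up to universal factors. To be precise, let $\omega_N$ be the volume of the unit ball and set
\[
S_N=N\,\omega_N^\frac{1}{N},\qquad \theta=\frac{N}{q}-(N-1).
\]
For $q>1$ we have $0<\theta<1$, and \cite[Theorem 4.1]{Bra} asserts that
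\begin{equation}
\label{brasco}
S_N^{1-\theta}\,\Big(h_1(\Omega)\Big)^\theta\le h_q(\Omega)\le C\,\Big(h_1(\Omega)\Big)^\theta,
\end{equation}
with $C=C(N,q)$. The first inequality is an identity for balls. The second one is obtained in \cite{Bra} from a Moser iteration for the $p-$torsion function, and the resulting constant grows like $2^{(1+o(1))\,N^2}$ with the dimension.

\subsection{The problem of sharp constants}

The following question is left open in \cite[Remarks 1.1 and 4.2]{Bra}:
\begin{equation}
\label{Q1}
\mbox{\it what is the smallest constant $C$ for which \eqref{brasco} holds for every open set?}
\tag{\bf Q1}
\end{equation}
It has an obvious companion:
\begin{equation}
\label{Q2}
\mbox{\it is this constant attained, and by what kind of sets?}
\tag{\bf Q2}
\end{equation}
Moreover, $h_q$ is the case $p=1$ of the Poincar\'e-Sobolev constants
\[
\lambda_{p,q}(\Omega)=\inf_{u\in C^\infty_0(\Omega)}\left\{\int_\Omega|\nabla u|^p\,dx\, :\, \|u\|_{L^q(\Omega)}=1\right\},\qquad \lambda_p(\Omega):=\lambda_{p,p}(\Omega).
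\]
For subcritical $q>p$, Maz'ya showed that $\lambda_{p,q}(\Omega)$ is positive if and only if $\lambda_p(\Omega)$ is (see \cite[Theorem 15.4.1]{Maz}). This suggests a third question:
\begin{equation}
\label{Q3}
\mbox{\it what is the sharp two-sided estimate between $\lambda_{p,q}$ and $\lambda_p$, for $p>1$?}
\tag{\bf Q3}
\end{equation}
Two informal observations point to the answer to \eqref{Q1}:
\begin{enumerate}
\item if we intersect a set $E$ with all the translates of a ball $B$, then on average the ratio ``perimeter over volume'' increases by $P(B)/|B|$, while the volume becomes at most $|B|$;
\vskip.2cm
\item if we remove from $\R^N$ a fine array of tiny holes, with surface area $h$ per unit volume, then every competitor has to pay for the holes it encloses. Its perimeter is in effect replaced by $P(E)+h\,|E|$.
\end{enumerate}
The first observation bounds $h_q$ from above by the minimum of $(P(B)+h_1\,|B|)/|B|^{1/q}$ over balls. The second one indicates that nothing better can be true.

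\subsection{Main results}
Our results fall into three groups.
\begin{enumerate}
\item {\bf Cheeger's constants}: we give a complete answer to \eqref{Q1}. For every $1<q<N/(N-1)$ and every open set $\Omega\subseteq\R^N$, we have
\begin{equation}
\label{main}
S_N^{1-\theta}\,\Big(h_1(\Omega)\Big)^\theta\le h_q(\Omega)\le \frac{S_N^{1-\theta}}{\theta^\theta\,(1-\theta)^{1-\theta}}\,\Big(h_1(\Omega)\Big)^\theta,
\end{equation}
and {\it both constants are sharp}. In fact, the ratio $h_q/h_1^\theta$ takes every value in the closed interval between them, see Theorem \ref{thm:main}. Concerning \eqref{Q2}, a set attaining the upper bound must contain arbitrarily large balls, up to arbitrarily small errors in measure. In particular, it has infinite volume (Proposition \ref{prop:extremals});
\vskip.2cm
\item {\bf Poincar\'e-Sobolev constants}: for subcritical $q>p$, set $\theta=1-N/p+N/q$ and let $\Lambda_{p,q}$ be the largest constant such that
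\[
\Lambda_{p,q}\,\|\varphi\|^p_{L^q(\R^N)}\le \int_{\R^N}\big(|\nabla\varphi|^p+|\varphi|^p\big)\,dx,\qquad \mbox{ for every }\varphi\in W^{1,p}(\R^N).
\]
For $1<p\le 2$, hence in particular for the Laplacian, the answer to \eqref{Q3} is
\begin{equation}
\label{mainp}
\frac{\lambda_{p,q}(B_1)}{\big(\lambda_p(B_1)\big)^\theta}\,\Big(\lambda_p(\Omega)\Big)^\theta\le \lambda_{p,q}(\Omega)\le \Lambda_{p,q}\,\Big(\lambda_p(\Omega)\Big)^\theta,
\end{equation}
where $B_1$ is the unit ball. Again, both constants are attained (Corollary \ref{cor:p}). The lower bound holds for every $1<p<\infty$ (Theorem \ref{thm:lower}). The upper bound is {\it false} for every $2<p\le N$ and every subcritical $q>p$ (Theorem \ref{thm:fails});
\vskip.2cm
\item {\bf Convex planar sets}: in this class, the sharp constant in the upper bound of \eqref{brasco} is $q\,(\pi/(q-1))^{1-1/q}$. Equality holds precisely for unbounded sets (Theorem \ref{thm:convex}).
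\end{enumerate}
Let us compare these statements with earlier work, and say what remains open.

\begin{remark}
Since $\theta^\theta\,(1-\theta)^{1-\theta}\ge 1/2$, the Cheeger constant determines $h_q$ up to a factor $2$, in every dimension. For $N=2$ and $q=4/3$, the sharp upper constant is about $3.77$, while that of \cite{Bra} is about $325$. Together with Cheeger's inequality $\lambda_2\ge h_1^2/4$, estimate \eqref{main} also improves the constant in the generalized Cheeger inequality of \cite{Bra}, for $q>1$.
\end{remark}

\begin{remark}
The idea of averaging over the translates of a cut-off function is due to Lieb \cite{Li}, who used it to bound the first eigenvalue of an intersection of two sets. That tiny holes produce a zero-order term is a classical phenomenon, see Cioranescu and Murat \cite{CM} and Dal Maso and Defranceschi \cite{DD}. Our proof of the version needed here selects a good annulus around each hole, as in Ansini and Braides \cite{AB}. Perforated sets were used in \cite{BFNT} to prove the sharpness of P\'olya's inequality, and existence of extremal functions for $\lambda_{p,q}$ on such sets is studied in \cite{BBP}. We produce an optimal set by taking the disjoint union of a maximizing sequence, as Bucur, Buttazzo and de Villeroch\'e do in \cite{BBV} for a different ratio.
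\end{remark}

\begin{remark}
The lower bound in \eqref{mainp} is an inequality of Kohler-Jobin type. The classical one compares $\lambda_{p,q}$ with the torsional rigidity, see \cite{KJ, BraKJ}, and \cite{Am, CFMW} for recent developments. We are not aware of an earlier proof for the pair $\lambda_{p,q}$, $\lambda_p$ in the range $q>p$. Our argument starts from Talenti's inequality \cite{Ta} and from a comparison ball in the spirit of Chiti \cite{Ch}.
\end{remark}

\begin{remark}
We do not determine the sharp upper constant in \eqref{mainp} for $p>2$, nor the sharp upper bound for $h_q$ in terms of $h_r$ when $1<r<q$. Theorem \ref{thm:fails} (for $p\le N$) and Example \ref{exa:two} disprove the natural guess for these two problems: a uniform distribution of tiny holes is no longer optimal. The problem for convex sets in dimension $N\ge 3$ is also left open.
\end{remark}

\subsection{Plan of the paper}
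Section \ref{sec:2} fixes the notation. In Section \ref{sec:3} we compute the limit of $\lambda_{p,q}$ on finely perforated sets. Section \ref{sec:4} contains the answers to \eqref{Q1} and \eqref{Q2}. The case $p>1$ is completed in Section \ref{sec:5}, and convex planar sets are treated in Section \ref{sec:6}. A standard $L^\infty$ estimate is recalled in Appendix \ref{sec:A}.

\section{Preliminaries}
\label{sec:2}

Throughout, $N\ge2$ and open sets are non-empty. We write $B_R(x_0)$ for the open ball and $Q_R(x_0)=x_0+(-R,R)^N$, omitting the center when it is the origin. Functions are extended by zero. Integrals and norms $\|\cdot\|_s$ are taken over $\R^N$, unless otherwise stated.

For $1\le p<\infty$, we set $p^*=N\,p/(N-p)$ if $p<N$, and $p^*=\infty$ otherwise. For $p\le q<p^*$ we put
\[
\theta=\theta_{p,q}=1-\frac{N}{p}+\frac{N}{q}\in(0,1].
\]
Directly from the definition, we have
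\begin{equation}
\label{scaling}
\lambda_{p,q}(t\,\Omega)=t^{-p\,\theta}\,\lambda_{p,q}(\Omega),\qquad \lim_{R\to+\infty}\lambda_{p,q}(\Omega\cap B_R)=\lambda_{p,q}(\Omega).
\end{equation}
Since $t\mapsto t^{p/q}$ is subadditive, for pairwise disjoint open sets we also have
\begin{equation}
\label{union}
\lambda_{p,q}\Big(\bigcup_n\Omega_n\Big)=\inf_n\lambda_{p,q}(\Omega_n).
\end{equation}
We will use that $h_q(\Omega)=\lambda_{1,q}(\Omega)$ for $1\le q<N/(N-1)$, see \cite[Theorem 2.1.3]{Maz} or \cite[Lemma 2.2]{Bra}.

For a bounded continuous function $V\ge 0$ on $\R^N$, we define
\[
\Lambda_{p,q}(V)=\inf_{\varphi\in C^\infty_0(\R^N)}\left\{\int\big(|\nabla\varphi|^p+V\,|\varphi|^p\big)\,dx\, :\, \|\varphi\|_q=1\right\},\qquad \Lambda_{p,q}=\Lambda_{p,q}(1).
\]
This is positive if $\inf V>0$, by the Sobolev embedding. By using dilations, we see that
\begin{equation}
\label{constantV}
\Lambda_{p,p}=1\qquad\mbox{ and }\qquad \Lambda_{p,q}(t)=t^\theta\,\Lambda_{p,q},\quad\mbox{ for every constant } t\ge0.
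\end{equation}
For $p=1$ these quantities have a geometric description.

\begin{lemma}
\label{lemma:value}
Let $1<q<N/(N-1)$ and $\theta=\theta_{1,q}$. Then
\begin{equation}
\label{sets}
\Lambda_{1,q}(V)=\inf\left\{\frac{P(E)+\int_E V\,dx}{|E|^\frac1q}\, :\, E \mbox{ bounded open set with smooth boundary}\right\}.
\end{equation}
For $V\equiv1$, the infimum is attained by balls of radius $R_q=N\,\theta/(1-\theta)$, and
\[
\Lambda_{1,q}=\frac{S_N^{1-\theta}}{\theta^\theta\,(1-\theta)^{1-\theta}}.
\]
\end{lemma}
\begin{proof}
Call $I$ the infimum in \eqref{sets}. By mollifying characteristic functions, we get $\Lambda_{1,q}(V)\le I$. Conversely, let $\varphi\in C^\infty_0(\R^N)$ and $E_t=\{|\varphi|>t\}$. The Coarea Formula, Sard's Theorem and Minkowski's inequality give
\[
\int\big(|\nabla\varphi|+V\,|\varphi|\big)\,dx=\int_0^{+\infty}\left(P(E_t)+\int_{E_t}V\,dx\right)dt\ge I\int_0^{+\infty}\|1_{E_t}\|_q\,dt\ge I\,\|\varphi\|_q.
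\]
For $V\equiv 1$, the Isoperimetric Inequality reduces the problem to balls, for which
\begin{equation}
\label{ballratio}
\frac{P(B_R)+|B_R|}{|B_R|^\frac1q}=\omega_N^\frac{1-\theta}{N}\,\big(N\,R^{-\theta}+R^{1-\theta}\big).
\end{equation}
This function of $R$ diverges at $0$ and at $+\infty$, and its only critical point is $R_q$. Evaluating it there gives the stated value.
\end{proof}

\section{Perforated sets}
\label{sec:3}

In this section $1\le p\le N$. For $0<r<R$, let $\mathrm{cap}(r,R)$ be the infimum of $\int|\nabla\psi|^p\,dx$ among functions $\psi\in C_0^\infty(B_R)$ which equal $1$ near $\overline{B_r}$. The infimum does not change if we also require $0\le\psi\le1$. It is well known (see \cite[Section 2.2]{Maz}) that
\[
\mathrm{cap}(r,R)=N\,\omega_N\,r^{N-1}\ \mbox{ if } p=1,\qquad \mathrm{cap}(r,R)=N\,\omega_N\left(\int_r^R\varrho^{-\frac{N-1}{p-1}}\,d\varrho\right)^{1-p}\ \mbox{ if } p>1.
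\]
Thus $\mathrm{cap}(r,R)=R^{N-p}\,\mathrm{cap}(r/R,1)$ is continuous and increasing in $r$. Since $p\le N$, we also have
\begin{equation}
\label{cap}
\lim_{r\searrow0}\mathrm{cap}(r,1)=0\qquad\mbox{ and }\qquad\lim_{r\searrow0}\frac{\mathrm{cap}(r,\eta)}{\mathrm{cap}(r,1)}=1,\quad \mbox{ for every } 0<\eta<1.
\end{equation}
Let $V$ be bounded and uniformly continuous on $\R^N$, with $\inf V>0$. For small $\e>0$ and $z\in2\,\e\,\mathbb{Z}^N$, we define the radius $r_z$ by
\[
\mathrm{cap}(r_z,\e)=(2\,\e)^N\,V(z),\qquad\mbox{ that is }\qquad \mathrm{cap}(r_z/\e,1)=2^N\,\e^p\,V(z).
\]
Then $r_z/\e$ goes to $0$ with $\e$, uniformly in $z$. We consider the smooth connected open set
\[
\Omega_\e(V)=\R^N\setminus\bigcup_{z\in2\,\e\,\mathbb{Z}^N}\overline{B_{r_z}(z)}.
\]
As we need the case $p=1$ and our sets are unbounded, we prove the next result in full.

\begin{proposition}
\label{prop:holes}
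Let $1\le p\le N$ and $p\le q<p^*$. For $V$ as above, we have
\[
\lim_{\e\searrow0}\lambda_{p,q}(\Omega_\e(V))=\Lambda_{p,q}(V).
\]
\end{proposition}
\begin{proof}
{\bf Part 1: upper bound.} Fix $\varphi\in C^\infty_0(\R^N)$ with $\|\varphi\|_q=1$, and $0<\eta<1$. By \eqref{cap}, for small $\e$ there are functions $\psi_z\in C^\infty_0(B_{\eta\e}(z))$, with values in $[0,1]$ and equal to $1$ near $\overline{B_{r_z}(z)}$, such that
\[
\int|\nabla\psi_z|^p\,dx\le(1+\eta)\,(2\,\e)^N\,V(z).
\]
Then $U=(1-\sum_z\psi_z)\,\varphi$ belongs to $C^\infty_0(\Omega_\e(V))$. It coincides with $\varphi$ outside the union $D$ of those balls $B_{\eta\e}(z)$ which meet the support of $\varphi$. We have $|D|\le C\,\eta^N$, with $C$ independent of $\e$ and $\eta$. Hence $\|U\|_q^q\ge1-C\,\eta^N$ and
\[
\|\nabla U\|_{L^p(D)}\le C\,\eta^\frac{N}{p}+\left((1+\eta)\sum_z(2\,\e)^N\,V(z)\,\sup_{Q_\e(z)}|\varphi|^p\right)^\frac1p.
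\]
The last sum converges to $\int V\,|\varphi|^p\,dx$. We let first $\e$ and then $\eta$ go to $0$, and take the infimum over $\varphi$. This yields $\limsup_{\e\searrow 0}\lambda_{p,q}(\Omega_\e(V))\le\Lambda_{p,q}(V)$.
\vskip.2cm\noindent
{\bf Part 2: lower bound.} Fix an integer $k\ge1$, and let $\e$ be so small that $r_z<2^{-k}\,\e$ for every $z$. Take $u\in C^\infty_0(\Omega_\e(V))$ with $\|\nabla u\|_p=1$ and set
\[
e_z=\int_{Q_\e(z)}|\nabla u|^p\,dx,\qquad\mbox{ so that }\quad \sum_z e_z=1.
\]
For each $z$, we can choose $\varrho_z\in\{2^{-1}\e,\dots,2^{-k}\e\}$ such that the annulus $A_z=B_{2\varrho_z}(z)\setminus \overline{B_{\varrho_z}(z)}$ satisfies $\int_{A_z}|\nabla u|^p\,dx\le e_z/k$. Let $m_z$ be the average of $u$ on $A_z$. Pick $\chi_z\in C^\infty_0(B_{2\varrho_z}(z))$ with $0\le\chi_z\le1$, $\chi_z\equiv1$ on $B_{\varrho_z}(z)$ and $|\nabla\chi_z|\le2/\varrho_z$. We split $u$ by setting
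\[
\zeta_z=\chi_z\,(u-m_z),\qquad v=u-\sum_z\zeta_z\in C^\infty_0(\R^N).
\]
On $B_{\varrho_z}(z)$ we have $\nabla v=0$ and $\nabla\zeta_z=\nabla u$. On $Q_\e(z)\setminus B_{2\varrho_z}(z)$ we have $\nabla v=\nabla u$ and $\nabla\zeta_z=0$. On $A_z$ we use the Poincar\'e-Wirtinger inequality. Altogether, with $C=C(N,p)$,
\[
\int_{Q_\e(z)}\big(|\nabla v|^p+|\nabla\zeta_z|^p\big)\,dx\le\left(1+\frac{C}{k}\right)e_z.
\]
The function $\zeta_z\in C^\infty_0(B_\e(z))$ equals $-m_z$ near the hole, thus $\int|\nabla\zeta_z|^p\,dx\ge|m_z|^p\,\mathrm{cap}(r_z,\e)$. Summing over $z$, we obtain
\begin{equation}
\label{split}
\int|\nabla v|^p\,dx+\sum_z(2\,\e)^N\,V(z)\,|m_z|^p\le1+\frac{C}{k}.
\end{equation}
Let $m$ be the step function equal to $m_z$ on $Q_\e(z)$. The ratio $|Q_\e(z)|/|A_z|$ is bounded in terms of $N$ and $k$. Hence the Sobolev-Poincar\'e inequality on cubes gives
\[
\|u-m_z\|_{L^s(Q_\e(z))}\le C_k\,\e^{\theta_{p,s}}\,e_z^\frac1p,\qquad \mbox{ for } s\in\{p,q\}.
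\]
Both $|v-m|$ and $|u-v|$ are bounded by $|u-m|$, and $\sum_z e_z^{s/p}\le1$. Therefore
\[
\|v-m\|_p\le C_k\,\e\qquad\mbox{ and }\qquad\|u-v\|_q\le C_k\,\e^{\theta}.
\]
By \eqref{split}, the norm $\|m\|_p$ is bounded. The first of the last two estimates and the uniform continuity of $V$ then turn \eqref{split} into
\[
\Lambda_{p,q}(V)\,\|v\|_q^p\le\int\big(|\nabla v|^p+V\,|v|^p\big)\,dx\le1+\frac{C}{k}+o(1),\qquad\mbox{ as }\e\searrow0,
\]
uniformly with respect to $u$. Since $\|u\|_q\le\|v\|_q+C_k\,\e^\theta$, we get
\[
\liminf_{\e\searrow0}\lambda_{p,q}(\Omega_\e(V))\ge\frac{\Lambda_{p,q}(V)}{1+C/k}.
\]
It remains to let $k$ go to $\infty$.
\end{proof}

\section{Sharp comparison of generalized Cheeger's constants}
\label{sec:4}

The upper bound can be proved at once for all $1\le p\le2$.

\begin{proposition}
\label{prop:upper}
Let $1\le p\le2$ and $p<q<p^*$. For every open set $\Omega\subseteq\R^N$, we have
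\begin{equation}
\label{upper}
\lambda_{p,q}(\Omega)\le\Lambda_{p,q}\,\Big(\lambda_p(\Omega)\Big)^\theta.
\end{equation}
Moreover, on open sets with $\lambda_p>0$, the ratio $\lambda_{p,q}/\lambda_p^\theta$ takes every value of the closed interval
\[
\left[\frac{\lambda_{p,q}(B_1)}{\big(\lambda_p(B_1)\big)^\theta},\ \Lambda_{p,q}\right].
\]
\end{proposition}
\begin{proof}
{\bf Part 1: the inequality.} Let $u\in C^\infty_0(\Omega)$ with $\|u\|_p=1$, and let $\varphi\in C^\infty_0(\R^N)$ be an {\it even} function with $\|\varphi\|_q=1$. For $y\in\R^N$, the function $u_y(x)=u(x)\,\varphi(x-y)$ belongs to $C^\infty_0(\Omega)$, so that
\begin{equation}
\label{uy}
\lambda_{p,q}(\Omega)\int\|u_y\|_q^p\,dy\le\int\|\nabla u_y\|_p^p\,dy.
\end{equation}
Jensen's inequality for the probability measure $|\varphi(x-y)|^q\,dx$ gives
\[
\int\|u_y\|_q^p\,dy\ge\iint|u(x)|^p\,|\varphi(x-y)|^q\,dx\,dy=1.
\]
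For the right-hand side of \eqref{uy}, we use that for $a,b\in\R^N$ and $p\le 2$
\begin{equation}
\label{clarkson}
\frac{|a+b|^p+|a-b|^p}{2}\le\big(|a|^2+|b|^2\big)^\frac p2\le|a|^p+|b|^p,
\end{equation}
by concavity and subadditivity of $t\mapsto t^{p/2}$. The change of variable $\xi\mapsto-\xi$ preserves $\varphi(\xi)$ and reverses $\nabla\varphi(\xi)$. Consequently
\[
\int\|\nabla u_y\|_p^p\,dy=\iint\big|\varphi(\xi)\,\nabla u(x)+u(x)\,\nabla\varphi(\xi)\big|^p\,dx\,d\xi\le\|\nabla u\|_p^p\,\|\varphi\|_p^p+\|\nabla\varphi\|_p^p.
\]
We insert these estimates in \eqref{uy} and take the infimum over $u$, which gives
\[
\lambda_{p,q}(\Omega)\le\int\big(|\nabla\varphi|^p+\lambda_p(\Omega)\,|\varphi|^p\big)\,dx.
\]
By the P\'olya-Szeg\H{o} principle and mollification, the restriction to even functions does not affect the infimum of the right-hand side. Thus \eqref{upper} follows from \eqref{constantV}.
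\vskip.2cm\noindent
{\bf Part 2: an optimal set.} Observe that $p\le2\le N$. By Proposition \ref{prop:holes} with $V\equiv1$, we have
\[
\lim_{\e\searrow0}\lambda_p(\Omega_\e(1))=1\qquad\mbox{ and }\qquad\lim_{\e\searrow0}\lambda_{p,q}(\Omega_\e(1))=\Lambda_{p,q}.
\]
This already shows that \eqref{upper} is sharp. We intersect these sets with large balls and rescale them. By \eqref{scaling}, we get bounded open sets $\Omega_n$ such that $\lambda_{p,q}(\Omega_n)=\Lambda_{p,q}$ and $\lambda_p(\Omega_n)$ converges to $1$. By \eqref{upper}, we have $\lambda_p(\Omega_n)\ge1$. Let $\Omega_*$ be the union of pairwise disjoint translates of the sets $\Omega_n$, all placed in one half-space. Then \eqref{union} gives $\lambda_{p,q}(\Omega_*)=\Lambda_{p,q}$ and $\lambda_p(\Omega_*)=1$.
\vskip.2cm\noindent
{\bf Part 3: intermediate values.} Add to $\Omega_*$ a ball of radius $R$ lying in the opposite half-space. For the resulting set, the ratio equals
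\[
\frac{\min\big\{\Lambda_{p,q},\,R^{-p\,\theta}\,\lambda_{p,q}(B_1)\big\}}{\big(\min\big\{1,\,R^{-p}\,\lambda_p(B_1)\big\}\big)^\theta}.
\]
This is continuous in $R$. It equals $\Lambda_{p,q}$ for small $R$, and the ratio of the ball for large $R$.
\end{proof}

We can now answer \eqref{Q1}.

\begin{theorem}[The sharp constant]
\label{thm:main}
Let $N\ge2$, $1<q<N/(N-1)$ and $\theta=N/q-(N-1)$. For every open set $\Omega\subseteq\R^N$, we have
\[
\Big(N\,\omega_N^\frac1N\Big)^{1-\theta}\,\Big(h_1(\Omega)\Big)^\theta\le h_q(\Omega)\le\frac{\Big(N\,\omega_N^\frac1N\Big)^{1-\theta}}{\theta^\theta\,(1-\theta)^{1-\theta}}\,\Big(h_1(\Omega)\Big)^\theta.
\]
Each of the two constants, and every number between them, equals $h_q(\Omega)/(h_1(\Omega))^\theta$ for some open set with $h_1(\Omega)>0$.
\end{theorem}
\begin{proof}
The lower bound, with equality for balls, is that of \cite{Bra}: it follows from the identity
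\[
\frac{P(E)}{|E|^\frac1q}=\left(\frac{P(E)}{|E|}\right)^\theta\left(\frac{P(E)}{|E|^\frac{N-1}{N}}\right)^{1-\theta}
\]
and the Isoperimetric Inequality. All the rest is Proposition \ref{prop:upper} for $p=1$, combined with Lemma \ref{lemma:value}.
\end{proof}

The optimal set constructed above is very large. The next result shows that this can not be avoided.

\begin{proposition}
\label{prop:extremals}
Let $\Omega\subseteq\R^N$ be an open set with $h_1(\Omega)>0$, which attains the upper bound of Theorem \ref{thm:main}. Then
\[
\inf_{x\in\R^N}|B_R(x)\setminus\Omega|=0,\qquad\mbox{ for every } R>0.
\]
In particular, the upper bound is strict for every open set of finite volume.
\end{proposition}
\begin{proof}
By scaling, we may suppose that $h_1(\Omega)=1$. With $B=B_{R_q}$, Lemma \ref{lemma:value} gives $h_q(\Omega)\,|B|^{1/q}=|B|+P(B)$. Take smooth sets $E_n\Subset\Omega$ such that $P(E_n)/|E_n|$ converges to $1$, and put
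\[
f_n(y)=\frac{|E_n\cap(B+y)|}{|B|}\in[0,1],\qquad\mbox{ so that }\quad\int f_n\,dy=|E_n|.
\]
By testing $\lambda_{1,q}(\Omega)$ with mollifications of the characteristic function of $E_n\cap(B+y)$, we get
\[
h_q(\Omega)\,|B|^\frac1q\,f_n(y)^\frac1q\le\mathcal{H}^{N-1}\big(\partial E_n\cap(\overline B+y)\big)+\mathcal{H}^{N-1}\big(E_n\cap(\partial B+y)\big).
\]
The integral in $y$ of the right-hand side is $|B|\,P(E_n)+P(B)\,|E_n|$. Thus $\int(f_n^{1/q}-f_n)\,dy=o(|E_n|)$. We now set $D_n(z)=|E_n\setminus(E_n+z)|/|E_n|$. By Fubini's Theorem and the inequality $t^{1/q}-t\ge(1-1/q)\,t\,(1-t)$ on $[0,1]$, we obtain
\[
\int|B\cap(B+z)|\,D_n(z)\,dz=\frac{|B|^2}{|E_n|}\int f_n\,(1-f_n)\,dy\longrightarrow0.
\]
Hence $\int_BD_n\,dz$ goes to $0$. The function $D_n$ is subadditive, so $D_n(k\,z)\le k\,D_n(z)$ for every integer $k\ge1$. It follows that $\int_{B_R}D_n\,dz$ goes to $0$ for every $R>0$. We conclude by noticing that
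\[
\int_{B_R}D_n\,dz=\frac{1}{|E_n|}\int_{E_n}|B_R(x)\setminus E_n|\,dx\ge\inf_{x\in\R^N}|B_R(x)\setminus\Omega|.\qedhere
\]
\end{proof}

One might expect the sets $\Omega_\e(1)$ to be asymptotically optimal when $h_1$ is replaced by another generalized Cheeger constant. They are not.

\begin{example}
\label{exa:two}
Let $1<r<q<N/(N-1)$ and $\alpha=\theta_{1,q}/\theta_{1,r}$. We claim that there is an open set $\Omega$ with $h_r(\Omega)>0$ and
\[
\frac{h_q(\Omega)}{(h_r(\Omega))^\alpha}>\frac{\Lambda_{1,q}}{(\Lambda_{1,r})^\alpha}=\lim_{\e\searrow0}\frac{h_q(\Omega_\e(1))}{(h_r(\Omega_\e(1)))^\alpha}.
\]
By Proposition \ref{prop:holes}, it suffices to find $V$ with $\Lambda_{1,r}(V)\le\Lambda_{1,r}$ and $\Lambda_{1,q}(V)>\Lambda_{1,q}$.

Let $X$ be a smooth vector field supported in a thin shell around $\partial B_{R_r}$, with $|X|\le1$ and $X(x)=x/|x|$ on $\partial B_{R_r}$. We set $W=N/R_r-\mathrm{div\,}X$. Since $R_q\not=R_r$, every sphere $\partial B_{R_q}(x)$ meets $\partial B_{R_r}$ in an $\mathcal{H}^{N-1}-$negligible set. By compactness, the area of its intersection with the shell goes to $0$ with the thickness, uniformly in $x$. For a thin enough shell, the Divergence Theorem then gives
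\begin{equation}
\label{W}
\int_{B_{R_r}}W\,dx=0\qquad\mbox{ and }\qquad\inf_{x\in\R^N}\int_{B_{R_q}(x)}W\,dy>0.
\end{equation}
We take $V=1+t\,W$, with $t>0$ small. By \eqref{sets} and the first property, $\Lambda_{1,r}(V)\le\Lambda_{1,r}$. Suppose that $\Lambda_{1,q}(1+t\,W)\le\Lambda_{1,q}$ along a sequence $t\searrow0$. Then there are sets $E_t$ with
\[
P(E_t)+|E_t|+t\int_{E_t}W\,dx\le(\Lambda_{1,q}+t^2)\,|E_t|^\frac1q.
\]
It follows that $\int_{E_t}W\,dx\le t\,|E_t|^{1/q}$ and, as $W$ is bounded, that $(P(E_t)+|E_t|)/|E_t|^{1/q}$ converges to $\Lambda_{1,q}$. By the Isoperimetric Inequality and \eqref{ballratio}, the volume and the perimeter of $E_t$ converge to those of $B_{R_q}$. The stability of the Isoperimetric Inequality \cite{FMP} provides points $x_t$ such that $|E_t\,\triangle\, B_{R_q}(x_t)|$ goes to $0$. This contradicts the second property in \eqref{W}.
\end{example}

\section{Sharp comparison of Poincar\'e-Sobolev constants}
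\label{sec:5}

In this section $p>1$ and $p'=p/(p-1)$.

\subsection{The lower bound}
We set
\[
\kappa(s)=(p-1)\,\Big(S_N\,s^\frac{N-1}{N}\Big)^{-p'},\qquad\mbox{ for } s>0,
\]
which is a decreasing function. We need a comparison principle for a Riccati equation with this singular coefficient.

\begin{lemma}
\label{lemma:riccati}
Let $a,b\ge0$ be locally absolutely continuous on $(0,s_0]$, with $a(s)=O(s)$ as $s\searrow0$. If $a'-\kappa\,a^{p'}\le b'-\kappa\,b^{p'}$ almost everywhere, then $a\le b$.
\end{lemma}
\begin{proof}
The function $d=(a-b)_+$ tends to $0$ at the origin and satisfies $d'\le p'\,\kappa\,a^{p'-1}\,d$. The coefficient is $O(s^{p'/N-1})$, hence integrable. Gronwall's Lemma gives $d\equiv0$.
\end{proof}

\begin{theorem}
\label{thm:lower}
Let $1<p<\infty$ and $p<q<p^*$. For every open set $\Omega\subseteq\R^N$, we have
\[
\lambda_{p,q}(\Omega)\ge\frac{\lambda_{p,q}(B_1)}{\big(\lambda_p(B_1)\big)^\theta}\,\Big(\lambda_p(\Omega)\Big)^\theta.
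\]
\end{theorem}
\begin{proof}
By \eqref{scaling}, we may assume that $\Omega$ is bounded, and it is enough to find a ball $B$ such that
\begin{equation}
\label{goal}
\lambda_{p,q}(B)\le\lambda_{p,q}(\Omega)\qquad\mbox{ and }\qquad\lambda_p(\Omega)\le\lambda_p(B).
\end{equation}
The proof has five parts.
\vskip.2cm\noindent
{\bf Part 1: rearrangement.} Let $u\in W^{1,p}_0(\Omega)$ be a non-negative extremal for $\lambda_{p,q}(\Omega)$, with $\|u\|_q=1$. It weakly solves
\begin{equation}
\label{LE}
-\Delta_pu=\lambda_{p,q}(\Omega)\,u^{q-1},\qquad\mbox{ in }\Omega,
\end{equation}
and $M=\|u\|_\infty$ is finite by Lemma \ref{lemma:moser}. Let $\mu(t)=|\{u>t\}|$ and $L=\mu(0)$, and let $u^*:[0,L]\to[0,M]$ be the decreasing rearrangement of $u$. The Schwarz symmetrization of $u$ is a bounded Sobolev function. Hence $u^*$ is absolutely continuous, positive on $[0,L)$, vanishes at $L$ and satisfies $u^*(\mu(t))=t$. We set
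\[
V=\lambda_{p,q}(\Omega)\,(u^*)^{q-p},\qquad\Phi(s)=\int_0^sV\,(u^*)^{p-1}\,d\tau,\qquad k=-(p-1)\,\frac{(u^*)'}{\Phi^{p'-1}}.
\]
Observe that $V$ is continuous and non-increasing. Talenti's differential inequality \cite{Ta} for \eqref{LE} states that
\begin{equation}
\label{talenti}
0\le k\le\kappa,\qquad\mbox{ almost everywhere in }(0,L).
\end{equation}
The function $y=\Phi/(u^*)^{p-1}$ is an increasing bijection from $(0,L)$ to $(0,+\infty)$. It is $O(s)$ at the origin, and a differentiation gives
\[
y'=V+k\,y^{p'}.
\]
{\bf Part 2: choice of the ball.} For $0<\ell\le L$, let $B^\ell$ be the ball of volume $\ell$ centered at the origin, and
\[
\nu(\ell)=\max_{w\in W^{1,p}_0(B^\ell)}\left\{\int_{B^\ell}V(\omega_N\,|x|^N)\,|w|^p\,dx\, :\, \|\nabla w\|_p=1\right\}.
\]
By rescaling to the unit ball, we see that $\nu$ is continuous and tends to $0$ with $\ell$. By testing with the Schwarz symmetrization of $u$, we get $\nu(L)\ge1$. We fix $\ell$ such that $\nu(\ell)=1$, and set $B=B^\ell$ and $\lambda=\lambda_p(B)$.

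Let $w$ be a maximizer. By rearrangement, we can take it non-negative and radially non-increasing. The norm of $V$ in $L^{q/(q-p)}((0,L))$ equals $\lambda_{p,q}(\Omega)$, so H\"older's inequality gives $1\le\lambda_{p,q}(\Omega)\,\|w\|_q^p$. This proves the first inequality in \eqref{goal}.

The function $w$ is a bounded positive solution of $-\Delta_pw=V(\omega_N|x|^N)\,w^{p-1}$ in $B$. We repeat the construction of $y$ with $w$ in place of $u$, keeping the same $V$, and call $Y$ the result. We do the same with the first eigenfunction of $B$ and the constant $\lambda$ in place of $V$, and call $Z$ the result. For radially decreasing solutions we have $k=\kappa$, by integrating the equation on balls. Thus $Y$ and $Z$ are $C^1$ diffeomorphisms from $(0,\ell)$ to $(0,+\infty)$, with
\[
Y'=V+\kappa\,Y^{p'}\qquad\mbox{ and }\qquad Z'=\lambda+\kappa\,Z^{p'}.
\]
At the origin we have $Y\sim V(0)\,s$ and $Z\sim\lambda\,s$. As $s\nearrow\ell$, both $Y^{1-p'}$ and $Z^{1-p'}$ tend to $0$, and their derivatives tend to $(1-p')\,\kappa(\ell)$. Therefore
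\begin{equation}
\label{ratio}
Z/Y \mbox{ lies between two positive constants on }(0,\ell).
\end{equation}
{\bf Part 3: an inequality on the ball.} We claim that
\begin{equation}
\label{key}
V\,Z^{p'}\le\lambda\,Y^{p'},\qquad\mbox{ on }(0,\ell).
\end{equation}
Fix $s_0\in(0,\ell)$ and put $c=V(s_0)/\lambda$. If $c\ge1$, then on $(0,s_0]$ we have
\[
(c\,Z)'=c\,\lambda+\kappa\,c\,Z^{p'}\le V+\kappa\,(c\,Z)^{p'}.
\]
Lemma \ref{lemma:riccati} gives $c\,Z\le Y$. Hence $c\,Z^{p'}\le Y^{p'}$ at $s_0$, as claimed.

If $c<1$, it suffices to show that $Z(s_0)\le Y(s_0)$. Otherwise, we would have $Y(s_0)=Z(s_0-\tau)$ for some $0<\tau<s_0$. On $[s_0,\ell)$, the bounded function $\widetilde Z(s)=Z(s-\tau)$ satisfies
\[
\widetilde Z'(s)=\lambda+\kappa(s-\tau)\,\widetilde Z(s)^{p'}\ge V(s)+\kappa(s)\,\widetilde Z(s)^{p'}.
\]
The usual comparison principle would give $Y\le\widetilde Z$ there. This is impossible, since $Y$ blows up at $\ell$.
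\vskip.2cm\noindent
{\bf Part 4: transplantation.} On $(0,L)$ we define the locally absolutely continuous functions
\[
\sigma=Y^{-1}\circ y\qquad\mbox{ and }\qquad z=Z\circ\sigma.
\]
By \eqref{talenti} and Lemma \ref{lemma:riccati}, we have $y\le Y$ on $(0,\ell)$. Since $\sigma<\ell$, this gives $\sigma(s)\le s$ on the whole $(0,L)$. Hence $V\le V(\sigma)$ and $k\le\kappa(\sigma)$. We then obtain, almost everywhere,
\begin{equation}
\label{sub}
z'=\big(\lambda+\kappa(\sigma)\,z^{p'}\big)\,\frac{V+k\,y^{p'}}{V(\sigma)+\kappa(\sigma)\,y^{p'}}\le\big(\lambda+\kappa(\sigma)\,z^{p'}\big)\,\frac{V(\sigma)+k\,y^{p'}}{V(\sigma)+\kappa(\sigma)\,y^{p'}}\le\lambda+k\,z^{p'}.
\end{equation}
Indeed, after clearing the denominator, the last inequality reads
\[
\big(\kappa(\sigma)-k\big)\,\big(\lambda\,y^{p'}-V(\sigma)\,z^{p'}\big)\ge0,
\]
which holds by \eqref{key} at the point $\sigma$.
\vskip.2cm\noindent
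{\bf Part 5: a test function for $\lambda_p(\Omega)$.} By \eqref{ratio}, the function $\rho=(z/y)^{p'-1}$ lies between two positive constants. We define
\[
f(t)=\exp\left(-\int_t^M\frac{\rho(\mu(\tau))}{\tau}\,d\tau\right)\ \mbox{ for } 0<t\le M,\qquad f(0)=0.
\]
This is continuous and increasing on $[0,M]$, and Lipschitz away from $0$. Let $g=f\circ u^*$. We have $\mu(u^*(s))=s$ whenever $(u^*)'(s)<0$, so that almost everywhere
\[
\frac{g'}{g}=\rho\,\frac{(u^*)'}{u^*}=-\frac{k\,z^{p'-1}}{p-1}.
\]
Then \eqref{sub} gives $(z\,g^{p-1})'\le\lambda\,g^{p-1}$. We integrate on $(0,\mu(t))$ and use the definitions of $\rho$ and $y$. For almost every $t\in(0,M)$, this yields
\[
f'(t)^{p-1}\,\Phi(\mu(t))=z(\mu(t))\,g(\mu(t))^{p-1}\le\lambda\int_{\{u>t\}}f(u)^{p-1}\,dx.
\]
For $0<\e<M$, let $v_\e=(f(u)-f(\e))_+\in W^{1,p}_0(\Omega)$. By testing \eqref{LE} with $\int_\e^{\max\{u,\e\}}(f')^p\,dt$ and using Fubini's Theorem, we find
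\[
\int|\nabla v_\e|^p\,dx=\int_\e^Mf'(t)^p\,\Phi(\mu(t))\,dt\le\lambda\int_\e^Mf'(t)\left(\int_{\{u>t\}}f(u)^{p-1}\,dx\right)dt\le\lambda\int f(u)^p\,dx.
\]
As $\e\searrow0$, the function $v_\e$ increases to $f(u)$. Thus $\lambda_p(\Omega)\le\lambda$, which is the second inequality in \eqref{goal}.
\end{proof}

By joining Theorem \ref{thm:lower} and Proposition \ref{prop:upper}, we get the following

\begin{corollary}[The case $1<p\le2$]
\label{cor:p}
Let $1<p\le2$ and $p<q<p^*$. Then \eqref{mainp} holds for every open set $\Omega\subseteq\R^N$. Each of the two constants, and every number between them, equals $\lambda_{p,q}(\Omega)/(\lambda_p(\Omega))^\theta$ for some open set with $\lambda_p(\Omega)>0$.
\end{corollary}

\subsection{Failure of the upper bound for $p>2$}

In the proof of \eqref{upper}, the assumption $p\le2$ entered only through \eqref{clarkson}. We now show that it can not be dropped, by letting the density of the holes oscillate rapidly.

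\begin{theorem}[The case $2<p\le N$]
\label{thm:fails}
Let $2<p\le N$ and $p<q<p^*$. There exists an open set $\Omega\subseteq\R^N$ such that
\[
\lambda_{p,q}(\Omega)>\Lambda_{p,q}\,\Big(\lambda_p(\Omega)\Big)^\theta.
\]
\end{theorem}
\begin{proof}
For $0<\delta<1$, we consider the following periodic functions of $x_1$:
\[
a=\delta\,\sin\frac{x_1}{2\,\delta},\qquad V_\delta=1+a'+(p-1)\,|a|^{p'}\ge\frac12,\qquad w=\exp\left(\int_0^{x_1}|a|^{p'-1}\,\mathrm{sign}(a)\,dt\right).
\]
They satisfy $|w'|^p+V_\delta\,w^p=w^p+(a\,w^p)'$. By cutting off $w$ on large cubes, we get $\Lambda_{p,p}(V_\delta)\le1$. In view of Proposition \ref{prop:holes}, it is enough to prove that $\Lambda_{p,q}(V_\delta)>\Lambda_{p,q}$ for small $\delta$.

We suppose that $\Lambda_{p,q}(V_\delta)\le\Lambda_{p,q}$, and seek a contradiction for small $\delta$. Below, $C$, $c_1$ and $c_2$ are positive constants depending on $N,p,q$ only. By minimizing on a large ball, we find a function $u\ge0$ with
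\begin{equation}
\label{almost}
\|u\|_q=1,\qquad\int\big(|\nabla u|^p+V_\delta\,u^p\big)\,dx\le\Lambda_{p,q}+\delta^2,
\end{equation}
which satisfies $-\Delta_pu\le(\Lambda_{p,q}+1)\,u^{q-1}$ in that ball and vanishes outside. By \eqref{almost} and Lemma \ref{lemma:moser}, we have $\|\nabla u\|_p+\|u\|_p+\|u\|_\infty\le C$.
\vskip.2cm\noindent
{\bf Part 1: translation by half a period.} We set
\[
\widetilde u(x)=u(x+2\,\pi\,\delta\,\mathbf{e}_1),\qquad v=\frac{u+\widetilde u}{2},\qquad d=\frac{u-\widetilde u}{2},\qquad\Gamma=\big(|\nabla v|^2+|\nabla d|^2\big)^\frac12.
\]
Then $|d|\le v\le C$, $\|d\|_p\le C\,\delta$ and $\|v\|_p+\|\Gamma\|_p\le C$. The translation changes $a$ into $-a$. Since $p>2$, convexity gives
\[
\int|\nabla u|^p\,dx=\int\frac{|\nabla v+\nabla d|^p+|\nabla v-\nabla d|^p}{2}\,dx\ge\int\Gamma^p\,dx\ge\int\big(|\nabla v|^p+\Gamma^{p-2}\,|\nabla d|^2\big)\,dx,
\]
and likewise
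\[
\int\big(1+(p-1)\,|a|^{p'}\big)\,u^p\,dx\ge\int\big(1+(p-1)\,|a|^{p'}\big)\,v^p\,dx.
\]
Both $u^{p-1}$ and $\widetilde u^{p-1}$ differ from $v^{p-1}$ by at most $C\,v^{p-2}\,|d|$. Hence
\[
\int a'\,u^p\,dx=-\frac12\int a\,\partial_1(u^p-\widetilde u^p)\,dx\ge-p\int|a|\,v^{p-1}\,|\nabla d|\,dx-C\,\delta\int v^{p-2}\,|d|\,\Gamma\,dx,
\]
and the last integral is at most $C\,\delta$, by H\"older's inequality. Finally, by Taylor's formula and the bound $v^{q-2}\le C\,v^{p-2}$,
\[
1=\int\frac{(v+d)^q+(v-d)^q}{2}\,dx\le\int v^q\,dx+C\int v^{p-2}\,d^2\,dx\le\int v^q\,dx+C\,\delta^2.
\]
Thus $\int(|\nabla v|^p+v^p)\,dx\ge\Lambda_{p,q}-C\,\delta^2$. We insert all these estimates in \eqref{almost} and obtain
\[
\int\Big(\Gamma^{p-2}\,|\nabla d|^2-p\,|a|\,v^{p-1}\,|\nabla d|+(p-1)\,|a|^{p'}\,v^p\Big)\,dx\le C\,\delta^2.
\]
The integrand is non-negative, by Young's inequality and $\Gamma\ge|\nabla d|$. For $0<\eta<1$, let $G=\{|\nabla v|>\eta\,v\}$. On this set, completing the square shows that the sum of the first two terms is at least $-(p^2/4)\,\eta^{2-p}\,\delta^2\,v^p$. Therefore
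\begin{equation}
\label{small}
\int_G\left|\sin\frac{x_1}{2\,\delta}\right|^{p'}v^p\,dx\le C\,\eta^{2-p}\,\delta^{2-p'}.
\end{equation}
{\bf Part 2: conclusion.} As $p'<2$, it suffices to bound the left-hand side of \eqref{small} from below, for a fixed $\eta$ and uniformly in $\delta$.

For small $\delta$ we have $\|v\|_q\ge1/2$. Since $v$ is bounded in $L^p\cap L^\infty$, by interpolation $\|v\|_{pN/(N-1)}$ is bounded from below. The Sobolev inequality in $W^{1,1}$, applied to $v^p$, then gives $\int v^{p-1}\,|\nabla v|\,dx\ge2\,c_1$. The complement of $G$ contributes at most $C\,\eta$ to this integral, and we fix $\eta$ so that $C\,\eta\le c_1$. By H\"older's inequality, we get $\int_Gv^p\,dx\ge2\,c_2$.

For $0<\beta<1$, consider $\Sigma=\{|\sin(x_1/(2\,\delta))|<\beta\}$. This set occupies at most a fraction $\beta$ of every segment $J$ of length $2\,\pi\,\delta$ parallel to $\mathbf{e}_1$. On almost every line in this direction, we have $\sup_Jv^p\le|J|^{-1}\int_Jv^p\,dx_1+\int_J|\partial_1v^p|\,dx_1$. Consequently
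\[
\int_\Sigma v^p\,dx\le\beta\left(\int v^p\,dx+2\,\pi\,\delta\int|\nabla v^p|\,dx\right)\le C\,\beta.
\]
We fix $\beta$ so that $C\,\beta\le c_2$. The left-hand side of \eqref{small} is then at least $\beta^{p'}c_2$, which is absurd for small $\delta$.
\end{proof}

\section{The sharp constant for convex planar sets}
\label{sec:6}

Convexity rules out perforations, and in the plane their role is taken by strips. We refer to \cite{PS} for a study of $h_q$ on such sets.

\begin{theorem}
\label{thm:convex}
Let $1<q<2$ and let $\Omega\subseteq\R^2$ be an open convex set. Then
\[
h_q(\Omega)\le q\,\left(\frac{\pi}{q-1}\right)^{1-\frac1q}\,\Big(h_1(\Omega)\Big)^{\frac2q-1},
\]
with equality if and only if $\Omega$ is unbounded.
\end{theorem}
\begin{proof}
Set $m=\pi/(q-1)>\pi$. The constant in the statement is
\[
C_q=q\,m^{1-\frac1q}=\frac{m+\pi}{m^\frac1q}=\min_{s>0}\frac{s+\pi}{s^\frac1q}.
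\]
If the inradius $r_\Omega$ is infinite, both sides vanish. We thus suppose $r_\Omega<+\infty$. By \cite[Theorem 5.4]{Bra}, $h_q(\Omega)$ is then the infimum of $P(E)/|E|^{1/q}$ over bounded open convex sets $E\subseteq\Omega$.
\vskip.2cm\noindent
{\bf Part 1: bounded sets.} We normalize $h_1(\Omega)=1$. By a theorem of Kawohl and Lachand-Robert \cite{KLR}, the convex set $K=\{x\in\Omega\,:\,\mathrm{dist}(x,\partial\Omega)>1\}$ has area $\pi$. We may assume that $0\in K$. For $0\le t\le1$, the set $E_t=t\,K+B_1$ is contained in $\Omega$, and Steiner's formulas give
\[
|E_t|=\pi\,t^2+t\,P(K)+\pi,\qquad P(E_t)=t\,P(K)+2\,\pi=|E_t|+\pi\,(1-t^2).
\]
If $|E_1|\ge m$, we choose $t>0$ with $|E_t|=m$ and get $h_q(\Omega)<(m+\pi)/m^{1/q}=C_q$. Otherwise, we use $E_1$ and get $h_q(\Omega)\le|E_1|^{1-1/q}<C_q$.
\vskip.2cm\noindent
{\bf Part 2: unbounded sets.} The inequality follows from Part 1 and \eqref{scaling}. To prove equality, we normalize $r_\Omega=1$. For every $r<1$, the set $\Omega$ contains two disks of radius $r$ arbitrarily far apart (see \cite[Lemma 5.1]{Bra}). By testing with their convex hull, we get $h_1(\Omega)\le1$. It remains to show that $h_q(\Omega)\ge C_q$.

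Let $E\subseteq\Omega$ be a bounded open convex set. If $|E|\ge\pi$, Bonnesen's inequality $P(E)\ge|E|/r_E+\pi\,r_E$ (see \cite{Os}) and $r_E\le1$ give $P(E)\ge|E|+\pi\ge C_q\,|E|^{1/q}$. If $|E|<\pi$, the Isoperimetric Inequality gives $P(E)/|E|^{1/q}\ge2\,\pi/\pi^{1/q}\ge C_q$.
\end{proof}

\appendix

\section{A global $L^\infty$ bound}
\label{sec:A}

The following estimate is classical. We include the argument, to make clear that the constant does not depend on the set.

\begin{lemma}
\label{lemma:moser}
Let $1<p<q<p^*$ and let $\Omega\subseteq\R^N$ be a bounded open set. Let $u\in W^{1,p}_0(\Omega)$ be non-negative, with $\|u\|_q=1$ and $-\Delta_pu\le K\,u^{q-1}$ weakly in $\Omega$. Then $\|u\|_\infty\le C(N,p,q,K)$.
\end{lemma}
\begin{proof}
For $\gamma\ge1$ and $T>0$, set $u_T=\min\{u,T\}$ and $\varphi=u\,u_T^{\gamma-1}$. By testing with $u\,u_T^{p\,(\gamma-1)}$ and using H\"older's inequality, we get
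\[
\int|\nabla\varphi|^p\,dx\le\gamma^p\int|\nabla u|^p\,u_T^{p\,(\gamma-1)}\,dx\le K\,\gamma^p\int u^{q-p}\,\varphi^p\,dx\le K\,\gamma^p\,\|\varphi\|_q^p.
\]
Fix $q<s<p^*$. The Gagliardo-Nirenberg inequality on $\R^N$ gives $\|\varphi\|_s\le C\,(\|\nabla\varphi\|_p+\|\varphi\|_q)\le C\,\gamma\,\|\varphi\|_q$. Letting $T$ go to $+\infty$, we obtain
\[
\|u\|_{s\gamma}\le(C\,\gamma)^\frac1\gamma\,\|u\|_{q\gamma}.
\]
We iterate with $\gamma=(s/q)^i$, for $i=0,1,\dots$ The product of the constants converges, and the conclusion follows.
\end{proof}

\end{document}
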